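\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\DD{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\Out{\mathrm{Out}}

\begin{document}
\title{Finiteness of free-by-cyclic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the stretch factors of all free-by-cyclic quotients of a finitely
generated group with first Betti number one. We deduce that such a group, for
instance a knot group, maps onto only finitely many free-by-cyclic groups with
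irreducible monodromy. This is a version of Simon's conjecture for targets which
need not be $3$-manifold groups. Irreducibility cannot be replaced by
hyperbolicity: some knot group maps onto infinitely many word-hyperbolic
free-by-cyclic groups.
\end{abstract}

\section{Introduction}

Mapping tori of free group automorphisms have long been studied by analogy with
fibered $3$-manifolds. One basic property of $3$-manifold groups is that, under a
homological restriction, few of them are quotients of a given group. We ask
whether the analogy extends to this property. Unless stated otherwise, quotients
are counted up to isomorphism.

The model is a question of J.~Simon from the 1970's \cite[Problem 1.12]{Ki}.

\medskip
\noindent {\bf Question 1.} \emph{Is the number of knot groups which are quotients
of a given knot group finite?}
\medskip

Agol and Liu \cite{AL} proved that it is, and that the domain may be any finitely
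generated group with first Betti number one. For earlier cases see \cite{SW},
\cite{BBRW}, and for later developments see \cite{Li}, \cite{SP}. The group of a
fibered knot is \emph{free-by-cyclic}, that is, of the form $F\rtimes_\psi\Z$ with
$F$ free of finite rank. We always assume that this rank is at least two. So
Question 1 leads to the following.

\medskip
\noindent {\bf Question 2.} \emph{Let $G$ be a finitely generated group with
$b_1(G)=1$. Does $G$ have only finitely many free-by-cyclic quotients? Is this
true at least for those which play the role of hyperbolic $3$-manifolds?}
\medskip

We have not seen Question 2 in print, and to our knowledge neither part has been
answered. Its second part has two natural readings, for which we recall some
terminology from \cite{BH}. Let $\Psi\in\Out(F)$ be the class of $\psi$, called
the \emph{monodromy}.

\begin{itemize}
\item A \emph{free factor system} is a non-empty set of conjugacy classes of
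non-trivial subgroups $B_1,\dots,B_k$ such that $B_1*\dots*B_k$ is a free factor
of $F$.

\item $\Psi$ is \emph{irreducible} if the only free factor system it preserves is
$\{F\}$.

\item $\Psi$ is \emph{atoroidal} if it has no non-trivial periodic conjugacy
class. This holds if and only if $F\rtimes_\psi\Z$ is word-hyperbolic \cite{Br}.

\item The \emph{stretch factor} of $\Psi$ is
$\lambda(\Psi)=\sup_{x\in F}\limsup_{j\to\infty}\|\psi^j(x)\|^{1/j}$, where
$\|\cdot\|$ is the cyclically reduced length.
\end{itemize}

Let $B$ belong to a $\Psi$-invariant free factor system, and let $k$ be the period
of its conjugacy class. Then $\Psi^k$ induces an outer automorphism of $B$. If
this descends to an irreducible outer automorphism of a non-trivial free quotient
of $B$, we call the latter a \emph{piece} of $\Psi$. An irreducible monodromy is a
piece of itself.

Two cases of Question 2 are within reach of earlier methods. If the target is a
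$3$-manifold group, one can use hyperbolic volume and Dehn filling as in
\cite{AL}, \cite{Li}. If the kernel of $G\to\Z$ is finitely generated, then the
growth rate of its monodromy bounds the stretch factors of all the quotients. This
is how Silver and Whitten \cite{SW} treat fibered knots. In general the target has
no such geometry and the kernel is infinitely generated.

As for $3$-manifolds, one can try to proceed in two steps:
\begin{enumerate}
\item \emph{Pieces}: show that the monodromies of the quotients have only finitely
many pieces.
\item \emph{Extensions}: show that these pieces are assembled in only finitely
many ways.
\end{enumerate}

The first step always succeeds. It rests on the following estimate. Note that
every finitely presented group has a presentation of the required kind.

\begin{Theorem}[Bound on stretch factors]\label{stretch}
Let $G$ have a finite presentation with $g$ generators and relators of length at
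most four. If $b_1(G)=1$, then the monodromy $\Psi$ of every free-by-cyclic
quotient of $G$ satisfies
$$\lambda(\Psi)\le 16^{\,g-1}.$$
\end{Theorem}

\begin{Theorem}[Finiteness of pieces]\label{pieces}
Let $G$ be a finitely generated group with $b_1(G)=1$. The pieces of the
monodromies of all free-by-cyclic quotients of $G$ fall into finitely many
conjugacy classes. In particular, $G$ maps onto only finitely many free-by-cyclic
groups with irreducible monodromy.
\end{Theorem}

The second step succeeds under a condition on the Alexander polynomial. Write a
polynomial as a product $\Delta=f_1\cdots f_s$ of irreducible factors over $\Q$.
We call it \emph{non-resonant} if, for each $i$, no root of $f_i$ is a product of
one or more roots of $\Delta/f_i$, repetitions allowed.

\begin{Theorem}\label{nonresonant}
Let $G$ be a finitely generated group with $b_1(G)=1$. If its Alexander polynomial
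is non-resonant and has $s$ irreducible factors, then $G$ has at most $2^s$
free-by-cyclic quotients.
\end{Theorem}

In general the second step fails, even for hyperbolic targets.

\begin{Theorem}\label{infinite}
There is a group $G=F_9\rtimes\Z$, normally generated by one element, which maps
onto infinitely many pairwise non-isomorphic word-hyperbolic groups
$F_6\rtimes\Z$.
\end{Theorem}

So the answer to the first part of Question 2 is negative. The answer to the
second part is positive for irreducible monodromies and negative for atoroidal
ones. For knots we get the following.

\begin{Corollary}\label{knots}
(1) The group of a non-trivial knot with $c$ crossings maps onto only finitely
many free-by-cyclic groups with irreducible monodromy, and each of its
free-by-cyclic quotients has stretch factor at most $16^{\,c-1}$.

(2) Some knot group maps onto infinitely many word-hyperbolic free-by-cyclic
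groups.
\end{Corollary}

Bounds on stretch factors play a similar role in the recent finiteness theorems
for fibered predecessors under ribbon concordance \cite{AR}, \cite{BHS}, where
they are obtained by other means.

In Section \ref{windows} we study long finite parts of an infinite cyclic cover.
In Section \ref{degree} we use their representation varieties to prove Theorem
\ref{stretch}. Theorem \ref{pieces} is deduced in Section \ref{sec-pieces}, and
Theorems \ref{nonresonant} and \ref{infinite} are proved in Section
\ref{extensions}. Section \ref{links} deals with knots, and extends the finiteness
theorem to larger Betti numbers, and so to links.

\begin{Remark}\label{necessary}
Some homological hypothesis is needed. For $k\ge1$ the automorphism
$a\mapsto b$, $b\mapsto ab^k$ of $F_2$ is irreducible. Its mapping torus has two
generators and has first homology $\Z\oplus\Z/k$. So the free group of rank two
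has infinitely many free-by-cyclic quotients with irreducible monodromy.
\end{Remark}

\section{Windows in the infinite cyclic cover}\label{windows}

We work in a slightly more general setting, which will be needed in Section
\ref{links}.

\begin{Definition}
Let $G$ be finitely generated and let $\varphi:G\to\Z$ be an epimorphism with
kernel $N$. The pair $(G,\varphi)$ is \emph{admissible} if $H_1(N;\Q)$ is
finite-dimensional. A \emph{free-by-cyclic quotient of $(G,\varphi)$} is an
epimorphism $p:G\to F\rtimes_\psi\Z$ whose composition with the projection to $\Z$
is $\varphi$.
\end{Definition}

Fix $t\in G$ with $\varphi(t)=1$. For such a quotient we have $p(N)=F$, and
therefore
\begin{equation}\label{rank}
\operatorname{rank}F\le\dim H_1(N;\Q).
\end{equation}
We may take $\psi$ to be conjugation by $p(t)$, since this does not change $\Psi$.

Let $X$ be the complex of a presentation of $G$ with $g$ generators, and let
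$\tilde X$ be the cover corresponding to $N$. Its rational cellular chain groups
are free modules over the principal ideal domain $\Lambda=\Q[t^{\pm1}]$. The map
$\partial_1:\Lambda^g\to\Lambda$ is non-zero, so its kernel has rank $g-1$. Hence
\begin{equation}\label{criterion}
(G,\varphi)\text{ is admissible}\iff
\partial_2\text{ has rank }g-1\text{ over }\Lambda .
\end{equation}
The first part of the next lemma is due to Milnor \cite{Mi}.

\begin{Lemma}\label{reduction}
(1) If $b_1(G)=1$, then both epimorphisms $\varphi:G\to\Z$ give admissible pairs,
and every free-by-cyclic quotient of $G$ is a quotient of one of these pairs.

(2) If $(G,\varphi)$ is admissible, there is an epimorphism $\pi:G_0\to G$ such
that $(G_0,\varphi\pi)$ is admissible and $G_0$ has a finite presentation with
relators of length at most four.
\end{Lemma}

\begin{proof}
(1) The $\Lambda$-module $H_1(N;\Q)$ is finitely generated. Its quotient by $t-1$
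has dimension $b_1(G)-1=0$. So it has no free summand and is finite-dimensional.
The last assertion is clear.

(2) Keep $g-1$ relators whose boundaries are independent over $\Lambda$, discard
the others, and apply (\ref{criterion}). Then subdivide the $2$-cells by adding
generators.
\end{proof}

From now until the end of Section \ref{degree}, $(G,\varphi)$ is admissible, $X$
is finite, and all relators have length at most four.

Fix an element $u\in N$ and a vertex $v$ of $\tilde X$. Let $\gamma$ be an edge
path from $v$ to $tv$ which represents $t$. Choose a finite connected subcomplex
$Y_0\subset\tilde X$ containing $\gamma$, a loop at $v$ representing $u$, and a
lift of each $2$-cell of $X$. The \emph{window} of length $K$ is the connected
complex
$$Y_K=Y_0\cup tY_0\cup\dots\cup t^KY_0 .$$
Its size grows linearly with $K$, but its first Betti number stays bounded. For
knot exteriors, such windows were studied with Kneser--Haken finiteness in
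\cite{FF}.

\begin{Lemma}\label{window}
There is an integer $c$ such that, for every $K$, the group $\pi_K=\pi_1(Y_K,v)$
has a presentation with the following properties:

(1) it has $e_K\le (g-1)K+c$ generators, and relators of length at most four;

(2) $b_1(\pi_K)\le c$;

(3) for $0\le j\le K$, some word $u_j$ of length at most $c(K+1)$ in the
generators is sent to $t^jut^{-j}$ by the natural map $\pi_K\to N$.
\end{Lemma}

\begin{proof}
Use the presentation obtained by collapsing a maximal tree of $Y_K$. Each of the
$g$ orbits of edges meets $Y_K$ in at most $K+c_0$ edges, where $c_0$ depends only
on $Y_0$. There are at least $K+1$ vertices. This gives (1).

By (\ref{criterion}), there are $g-1$ two-cells in $Y_0$ whose boundaries are
independent over $\Lambda$. Their translates by $1,t,\dots,t^K$ lie in $Y_K$, and
the boundaries of these translates are independent over $\Q$. So
$b_1(\pi_K)\le e_K-(g-1)(K+1)\le c$, which is (2).

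The element $t^jut^{-j}$ is represented by the path
$\gamma\cdot t\gamma\cdots t^{j-1}\gamma$, followed by the $j$-th translate of the
loop for $u$, followed by the first path reversed. This loop lies in $Y_K$ and its
length is linear in $j$. After enlarging $c$ we get (3).
\end{proof}

\section{Degree and stretch factor}\label{degree}

\subsection{Representations of windows}

Word length in a free group can be read as the degree of a polynomial matrix. This
principle underlies Hadari's computation of the algebraic entropy of mapping
classes on character varieties \cite{Had}. We need a version in which the family
of representations passes through the trivial one. Fix a basis $x_1,\dots,x_n$ of
$F$, and let $|\cdot|$ be the word length.

\begin{Lemma}\label{curve}
There is a homomorphism $\rho_s:F\to\SL_2(\C[s])$ such that $\rho_0$ is trivial
and, for every $w\in F$, the largest degree of an entry of $\rho_s(w)$ is $2|w|$.
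\end{Lemma}

\begin{proof}
Choose pairwise independent vectors $v_1,\dots,v_{2n}\in\C^2$ and set
$E_j(y)=\det(v_j,y)\,v_j$. Then $E_j^2=0$, so $I+sE_j$ has determinant one and
inverse $I-sE_j$. A product $E_{j_1}\cdots E_{j_r}$ is non-zero whenever
consecutive indices are distinct. Define
$$\rho_s(x_i)=(I+sE_{2i-1})(I+sE_{2i}).$$
If $w$ is a reduced word, then $\rho_s(w)$ is a product of $2|w|$ factors
$I\pm sE_j$ in which consecutive indices are distinct. So the coefficient of
$s^{2|w|}$ is non-zero.
\end{proof}

We use two standard facts from algebraic geometry. The degree of an irreducible
affine variety means the degree of its projective closure.

\begin{itemize}
\item[(A)] \emph{B\'ezout inequality} \cite{He}. If a subset of $\C^M$ is the zero
set of polynomials of degree at most two, then each of its irreducible components
has degree at most $2^M$.

\item[(B)] \emph{Bound on the Hilbert function} \cite{Ch}. Let $V\subset\C^M$ be
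an irreducible variety of dimension $d$. The restrictions to $V$ of the
polynomials of degree at most $D$ form a vector space of dimension at most
$\deg(V)\binom{D+d}{d}\le\deg(V)(D+1)^d$.
\end{itemize}

The next proposition bounds the number of different scales of length that can
occur in a window. The homomorphism $h$ need not be compatible with $t$.

\begin{Proposition}\label{scales}
Let $h:N\to F$ be a homomorphism to a free group of finite rank, and put
$\ell_j=|h(t^jut^{-j})|$. Let $q\ge2$ be an integer. Suppose that
$j_1,\dots,j_J\in\{0,\dots,K\}$ satisfy $\ell_{j_1}>0$ and
$\ell_{j_{i+1}}\ge q\,\ell_{j_i}$ for $1\le i<J$. Then
$$q^J\le 16^{(g-1)K+c}\,\bigl(cq(K+1)^2+1\bigr)^{3c},$$
where $c$ is the constant of Lemma \ref{window}.
\end{Proposition}

\begin{proof}
{\bf Step 1.} \emph{A variety of bounded dimension and exponential degree.}

Consider $R_K=\Hom(\pi_K,\SL_2(\C))\subset\C^{4e_K}$. The inverse of a matrix of
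determinant one is its adjugate, which is linear in the entries. A relation
$y_1y_2y_3y_4=1$ can be written $y_1y_2=y_4^{-1}y_3^{-1}$, and shorter relations
are similar. So $R_K$ is the zero set of polynomials of degree at most two.

Composing $\pi_K\to N$ with $h$ and $\rho_s$ gives a polynomial map $\C\to R_K$.
Its image lies in an irreducible component $V$ of $R_K$. By (A),
$$\deg V\le 2^{4e_K}\le16^{(g-1)K+c}.$$
Taking $s=0$, we see that $V$ contains the trivial representation. The Zariski
tangent space of $R_K$ at this point is contained in
$\Hom(\pi_K,\mathfrak{sl}_2(\C))$. Hence
$$\dim V\le 3\,b_1(\pi_K)\le 3c.$$

{\bf Step 2.} \emph{Many independent functions of small degree.}

The matrix entries of the word $u_{j_i}$ are polynomials of degree at most
$c(K+1)$ on $\C^{4e_K}$. By Lemma \ref{curve}, one of them, say $P_i$, restricts
on our curve to a polynomial in $s$ of degree exactly $2\ell_{j_i}$. Consider the
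$q^J$ products
$$P_1^{m_1}\cdots P_J^{m_J},\qquad 0\le m_i\le q-1 .$$
On the curve they have degrees $2\sum_i m_i\ell_{j_i}$. These numbers are pairwise
distinct, because for each $r$
$$(q-1)\sum_{i<r}\ell_{j_i}\le(q-1)\,\ell_{j_r}\sum_{k=1}^{r-1}q^{-k}<\ell_{j_r}.$$
So the products are linearly independent on the curve, and hence on $V$. Since
$J\le K+1$, they have degree at most $D=cq(K+1)^2$ on $\C^{4e_K}$. The proposition
now follows from (B) and Step 1.
\end{proof}

\subsection{The bound on stretch factors}

By Lemma \ref{reduction} (1), the following statement contains Theorem
\ref{stretch}.

\begin{Theorem}\label{stretch2}
Let $(G,\varphi)$ be admissible, and let $G$ have a finite presentation with $g$
generators and relators of length at most four. Then every free-by-cyclic quotient
of $(G,\varphi)$ satisfies $\lambda(\Psi)\le16^{\,g-1}$.
\end{Theorem}

\begin{proof}
Let $p$ be the quotient map and let $x\in F$ be non-trivial. Choose $u\in N$ with
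$p(u)=x$, and take $h=p|_N$ in Proposition \ref{scales}. Then
$\ell_j=|\psi^j(x)|>0$. If $L=\max_i|\psi(x_i)|$, then $\ell_{j+1}\le L\ell_j$ for
all $j$.

Fix $q\ge2$. Put $j_1=0$, and let $j_{i+1}$ be the least $j>j_i$ with
$\ell_j\ge q\ell_{j_i}$, as long as there is one. By minimality,
$\ell_{j_{i+1}}\le qL\,\ell_{j_i}$. Let $J(K)$ be the number of indices
$j_i\le K$. Then
$$\ell_K<q\,\ell_{j_{J(K)}}\le(qL)^{J(K)}\ell_0 .$$
On the other hand, Proposition \ref{scales} gives
$$\limsup_{K\to\infty}\frac{J(K)}{K}\le\frac{(g-1)\log16}{\log q}.$$
The constant $c$, which depends on $u$, has disappeared in the limit. Therefore
$$\limsup_{K\to\infty}\frac{\log\ell_K}{K}\le
(g-1)\log16\cdot\frac{\log(qL)}{\log q}.$$
Let $q\to\infty$. Since $\|\psi^K(x)\|\le\ell_K$ and $x$ was arbitrary, the
theorem follows.
\end{proof}

\begin{Example}
The dependence on $g$ has to be exponential. Take $k=2^m$ in Remark
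\ref{necessary}. The mapping torus has $b_1=1$ and stretch factor larger than
$2^m$. It has a presentation with the $m+4$ generators $t,a,d,b_0,\dots,b_m$ and
the relations
$$b_{i+1}=b_i^2,\qquad d=ab_m,\qquad tat^{-1}=b_0,\qquad tb_0t^{-1}=d .$$
So in Theorem \ref{stretch} the number $16$ cannot be replaced by any number
smaller than $2$.
\end{Example}

\section{Finiteness of pieces}\label{sec-pieces}

We recall a well-known consequence of train track theory.

\begin{Lemma}\label{tracks}
For given $n$ and $C$, only finitely many conjugacy classes of irreducible
elements $\Psi\in\Out(F_n)$ satisfy $\lambda(\Psi)\le C$.
\end{Lemma}

\begin{proof}
We may assume $n\ge2$. By \cite[Theorem 1.7]{BH} and its proof, $\Psi$ is
represented by a train track map on a graph without vertices of valence one or
two. The transition matrix $M$ is irreducible, has size $m\le3n-3$, and has
spectral radius $\lambda(\Psi)$. A non-zero entry $M_{ij}$ lies on a directed
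cycle of some length $r\le m$, so
$$M_{ij}\le(M^r)_{ii}\le\lambda(\Psi)^r\le C^{3n-3}.$$
Hence there are finitely many possibilities for the graph and for the edge paths
which are the images of its edges.
\end{proof}

\begin{Theorem}\label{pieces2}
For each admissible pair $(G,\varphi)$ there is a finite set $\PP(G,\varphi)$ of
outer automorphisms of free groups with the following property. For every
free-by-cyclic quotient of $(G,\varphi)$, each piece of the monodromy is conjugate
to an element of $\PP(G,\varphi)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{reduction} (2) we may assume that $G$ has a finite presentation with
$g$ generators and relators of length at most four. Put $d=\dim H_1(N;\Q)$. By
(\ref{rank}) and Theorem \ref{stretch2}, every quotient has
$\operatorname{rank}F\le d$ and $\lambda(\Psi)\le16^{g-1}$.

Consider a piece induced by $\Psi^k$ on a quotient of $B$. Its rank is at most
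$d$. Also $k\le d$, because a free factor system has at most
$\operatorname{rank}F$ members. The stretch factor does not increase when one
passes to an invariant free factor or to a quotient. So the piece has stretch
factor at most $\lambda(\Psi)^k\le16^{d(g-1)}$. Now apply Lemma \ref{tracks}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pieces}.} Combine Lemma \ref{reduction} (1)
with Theorem \ref{pieces2}. For the last assertion, note that conjugate outer
automorphisms have isomorphic mapping tori. \qed

\section{Extensions}\label{extensions}

\subsection{Non-resonant Alexander polynomials}

The Alexander polynomial $\Delta$ of an admissible pair is, up to a unit of
$\Lambda$, the characteristic polynomial of $t$ on $H_1(N;\Q)$. The next proof
compares nilpotent quotients, in the manner of Stallings \cite{St}.

\medskip
\noindent{\bf Proof of Theorem \ref{nonresonant}.} Fix $\varphi$. After inverting
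the monodromy if necessary, every free-by-cyclic quotient $p$ of $G$ is a quotient
of $(G,\varphi)$. Let $\delta$ be the characteristic polynomial of $\psi$ on
$H_1(F;\Q)$. It divides $\Delta=f_1\cdots f_s$, which is square-free because it is
non-resonant. So there are at most $2^s$ possibilities for $\delta$. We show that
$\delta$ determines $\ker p$.

Let $\mathfrak n_r$ and $\mathfrak f_r$ be the rational Malcev Lie algebras of the
largest nilpotent quotients of class at most $r$ of $N$ and of $F$. They are
finite-dimensional, since their abelianizations are. The algebra $\mathfrak f_r$
is free nilpotent of class $r$ on $n=\deg\delta$ generators, and $p$ induces a
$t$-equivariant surjection $\mathfrak n_r\to\mathfrak f_r$.

Let $\mathfrak i_r\subset\mathfrak n_r$ be the ideal generated by the
$f_i$-primary subspaces for the action of $t$, where $f_i$ runs over the factors
which do not divide $\delta$. The eigenvalues of $t$ on $\mathfrak f_r$ are
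products of roots of $\delta$. By non-resonance, $\mathfrak i_r$ maps to zero.

The algebra $\mathfrak n_r/\mathfrak i_r$ is nilpotent of class at most $r$ and
its abelianization has dimension $n$. So its dimension is at most that of
$\mathfrak f_r$, and the surjection
$\mathfrak n_r/\mathfrak i_r\to\mathfrak f_r$ is an isomorphism.

Now $\ker p\subset N$, and $F$ is residually torsion-free nilpotent. Hence
$\ker p$ consists of the elements of $N$ whose logarithm in $\mathfrak n_r$ lies
in $\mathfrak i_r$ for all $r$. This description involves only $\delta$. \qed

\subsection{An infinite family}

Let $\alpha$ be an automorphism of a free group $A$ of finite rank, possibly
trivial, and let $\kappa\in A$. We extend $\alpha$ to an automorphism
$E(\alpha,\kappa)$ of $A*\langle z_1,z_2,z_3\rangle$ by
$$z_1\mapsto z_2,\qquad z_2\mapsto z_3,\qquad z_3\mapsto z_1\kappa z_2 .$$

\begin{Lemma}\label{atoroidal}
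Every periodic conjugacy class of $\psi=E(\alpha,\kappa)$ meets $A$.
\end{Lemma}

\begin{proof}
Write a conjugacy class which does not meet $A$ as a reduced cyclic word in the
\emph{letters} $z_i^{\pm1}$, separated by elements of $A$ which may be trivial. A
\emph{run} is a maximal sequence of consecutive letters of the same sign. A
\emph{peak} is a subword $z_iaz_j^{-1}$ with $a\in A$. It is \emph{bad} if it is
$z_3z_1^{-1}$ or $z_1z_3^{-1}$.

Apply $\psi$ letter by letter. The images of $z_1,z_2,z_3$ begin with
$z_2,z_3,z_1$ and end with $z_2,z_3,z_2$. So letters cancel only at bad peaks,
where $\psi(z_3z_1^{-1})=z_1\kappa$.

No further cancellation follows. By symmetry it is enough to consider a bad peak
$z_3z_1^{-1}$, followed by $a\in A$ and a letter $y$.
\begin{itemize}
\item If $y$ is negative, its image begins with $z_2^{-1}$ or $z_3^{-1}$, which
does not cancel $z_1$.
\item If $y$ is positive, then $z_1\kappa\,\alpha(a)$ is followed by a positive
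letter, unless $y$ is the first letter of a bad peak $z_1z_3^{-1}$. In that case
$a\ne1$, and the resulting subword $z_1\kappa\,\alpha(a)\kappa^{-1}z_1^{-1}$ is
reduced.
\end{itemize}
Thus the number of peaks does not increase, and it decreases if a run disappears.

Suppose now that the class is periodic. Then no run ever disappears, so the peaks
of successive iterates correspond bijectively. A peak which is not bad cannot
become bad, because no $\psi(z_i)$ ends in $z_1$. By periodicity, a bad peak
therefore stays bad forever.

Suppose there is one. Let $U_k$ and $V_k$ be the two runs next to it after $k$
iterations. We read them towards the peak as positive words, omit the elements of
$A$, and name them so that $U_k$ ends in $z_3$ and $V_k$ ends in $z_1$. Let
$\sigma$ be the substitution $z_1\mapsto z_2$, $z_2\mapsto z_3$,
$z_3\mapsto z_1z_2$, and let a prime denote deletion of the last letter. Then
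$$U_{k+1}=\sigma(V_k'),\qquad V_{k+1}'=\sigma(U_k').$$
For all $k\ge0$ we deduce in turn:
\begin{enumerate}
\item[(i)] $V_k'$ ends in $z_2$, because $U_{k+1}$ ends in $z_3$.
\item[(ii)] $U_k'$ ends in $z_1$ or $z_3$, by (i) applied to $V_{k+1}'$.
\item[(iii)] $U_{k+1}'=\sigma(V_k'')$ cannot end in $z_1$, so by (ii) it ends in
$z_3$. Hence $V_k'$ ends in $z_2z_2$.
\end{enumerate}
But then $V_{k+2}'=\sigma(U_{k+1}')$ ends in $z_1z_2$, which contradicts (iii).

So there are no bad peaks, and no letters ever cancel. The number of letters then
tends to infinity, which contradicts periodicity.
\end{proof}

We now identify two copies of one piece by a power of its monodromy. The same
twisting produces the roll-spun slice discs considered in \cite{JZe}. A third
piece, attached to both copies, records the power.

\medskip
\noindent{\bf Proof of Theorem \ref{infinite}.} Let $\alpha$ be the automorphism
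$a_1\mapsto a_2$, $a_2\mapsto a_3$, $a_3\mapsto a_1a_2$ of
$A=\langle a_1,a_2,a_3\rangle$, a classical example (see \cite{GS}). It is
atoroidal, by Lemma \ref{atoroidal} applied to the trivial group. Let $\beta$ be a
copy of $\alpha$ on $B=\langle b_1,b_2,b_3\rangle$. For $n\ge1$ put
$$\theta=E(\alpha*\beta,\;a_1b_1^{-1}),\qquad
\psi_n=E\bigl(\alpha,\;a_1\alpha^n(a_1)^{-1}\bigr),$$
$$G=F_9\rtimes_\theta\langle t\rangle,\qquad
\Gamma_n=F_6\rtimes_{\psi_n}\langle t\rangle .$$
The epimorphism $F_9\to F_6$ which fixes the $a_i$ and the $z_i$ and sends $b_i$
to $\alpha^n(a_i)$ intertwines $\theta$ and $\psi_n$. So $G$ maps onto $\Gamma_n$.
By Lemma \ref{atoroidal} each $\psi_n$ is atoroidal, and so $\Gamma_n$ is
word-hyperbolic.

If we set $t=1$ in $G$, we get $a_1=a_2=a_3=a_1a_2$, so the $a_i$ become trivial.
The same happens to the $b_i$, and then to the $z_i$. Hence $t$ normally generates
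$G$. In particular $H_1(\Gamma_n;\Z)=\Z$, and $F_6$ is the commutator subgroup of
$\Gamma_n$. Thus the $\Z[t^{\pm1}]$-module $H_1(F_6;\Z)$ is an invariant of
$\Gamma_n$, up to replacing $t$ by $t^{-1}$.

Put $f=t^3-t-1$. This module is presented by the generators $a=[a_1]$, $z=[z_1]$
and the relations
$$fa=0,\qquad fz=(1-t^n)a .$$
The ideal $(f,\,t^n-1)$ generated by the entries of the presentation matrix is a
Fitting ideal. So its index in $\Z[t^{\pm1}]$ is an invariant of $\Gamma_n$. This
index equals
$$\prod_{f(\xi)=0}|\xi^n-1| .$$
One root of $f$ is larger than one and the other two have modulus smaller than
one. Hence the index is finite and tends to infinity with $n$. So the groups
$\Gamma_n$ fall into infinitely many isomorphism classes. \qed

\section{Knot and link groups}\label{links}

\noindent{\bf Proof of Corollary \ref{knots}.} A Wirtinger presentation has $c$
generators and relators of length four. So (1) follows from Theorems \ref{stretch}
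and \ref{pieces}. Every finitely generated group which is normally generated by
one element is a quotient of a knot group \cite{Go}, \cite{Jo}. So (2) follows
from Theorem \ref{infinite}. \qed
\medskip

For a link group there are infinitely many classes $\varphi$, and the fibered ones
depend on the target. We first reduce to finitely many classes, by an
$L^2$-argument of the kind used for the Thurston norm in \cite{SP}.

Let $H$ be the largest free abelian quotient of $G$, and let $\Q(H)$ be the field
of fractions of $\Q[H]$. Recall that the Alexander polynomial of $G$ is non-zero
exactly when $H_1(G;\Q(H))=0$.

\begin{Theorem}\label{betti}
Let $G$ be a finitely generated group with non-zero Alexander polynomial. Then $G$
maps onto only finitely many groups $\Gamma$ which are mapping tori of irreducible
atoroidal free group automorphisms and satisfy $b_1(\Gamma)=b_1(G)$.
\end{Theorem}

We need the following results, where $\Gamma$ is a free-by-cyclic group.

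\begin{itemize}
\item[(a)] There is an integral polytope $P_\Gamma\subset H_1(\Gamma;\R)$ whose
width in the direction of each epimorphism $\eta:\Gamma\to\Z$ is
$b_1^{(2)}(\ker\eta)$. Some of its vertices are marked, and $\ker\eta$ is finitely
generated if and only if each of $\eta$ and $-\eta$ attains its minimum on
$P_\Gamma$ at a single vertex, which is marked \cite{FK}, \cite{Kie}.

\item[(b)] If $\ker\eta$ is finitely generated, then it is free \cite{FH},
\cite{Bi}. If one monodromy of $\Gamma$ is irreducible and atoroidal, then so are
all the others \cite{Mu}.

\item[(c)] The Linnell skew field $\DD_\Gamma$ is universal: the rank of a matrix
over $\Q[\Gamma]$, computed in $\DD_\Gamma$, is at least its rank in any skew field
to which $\Q[\Gamma]$ maps \cite{Ja}.

\item[(d)] If a module over a skew Laurent polynomial ring $\DD[t^{\pm1}]$ has $m$
generators and a presentation matrix $M_0+M_1t$, with $M_0$ and $M_1$ over the
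skew field $\DD$, then its torsion submodule has dimension at most $m$ over $\DD$
\cite[Proposition 9.1]{Har}.
\end{itemize}

\begin{proof}
We may assume $H\ne1$. For a presentation with $g$ generators, the hypothesis says
that the Fox matrix has rank $g-1$ over $\Q(H)$. Finitely many relators suffice to
realize both this rank and $H_1(G;\Z)$, so we may assume that $G$ is finitely
presented. For each quotient $\Gamma$ under consideration, $H$ is also the largest
free abelian quotient of $\Gamma$. By (c) the Fox matrix has rank $g-1$ over
$\DD_\Gamma$, so $H_1(G;\DD_\Gamma)=0$.

Fix an epimorphism $\eta:H\to\Z$. Choose a finite presentation of $G$ with
generators $t,y_1,\dots,y_m$, where $\eta(t)=1$ and $\eta(y_i)=0$, whose relators
are words in the $y_i$ and the $ty_it^{-1}$. Let $\Gamma_\eta$ be the kernel of
$\eta$ on $\Gamma$, and put $S=\DD_{\Gamma_\eta}[t^{\pm1}]$. The Ore localization
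of $S$ is $\DD_\Gamma$, so $H_1(G;S)$ is a torsion module. It embeds in the module
presented by the Fox matrix, which has the form required in (d). It also surjects
onto $H_1(\Gamma;S)$. Hence
$$b_1^{(2)}(\Gamma_\eta)=\dim_{\DD_{\Gamma_\eta}}H_1(\Gamma;S)\le m+1,$$
and this bound does not depend on $\Gamma$.

Let $\eta$ run over a basis of $\Hom(H,\Z)$. By (a), only finitely many polytopes
$P_\Gamma$ occur, up to translation. For each of them and each ordered pair of its
vertices, consider the open cone of classes which attain their minimum only at the
first vertex and their maximum only at the second. In each non-empty such cone,
choose a primitive integral class $\varphi$ which is injective on the support of a
fixed non-zero $(g-1)$-minor of the Fox matrix over $\Z[H]$. By (\ref{criterion}),
$(G,\varphi)$ is admissible.

We have chosen finitely many classes. By (a) and (b), each $\Gamma$ is a
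free-by-cyclic quotient, with irreducible monodromy, of one of these pairs
$(G,\varphi)$. Theorem \ref{pieces2} finishes the proof.
\end{proof}

\begin{Corollary}
The group of a $\mu$-component link in $S^3$ with non-zero Alexander polynomial
maps onto only finitely many word-hyperbolic free-by-cyclic groups which have
irreducible monodromy and first Betti number $\mu$.
\end{Corollary}

\end{document}
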